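\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Failure of soliton resolution in the $b$-family]{\bf Failure of soliton resolution in the $b$-family of Camassa--Holm equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the simulations of Holm and Staley, solutions of the $b$-family with $b>1$ have been expected to break up into trains of peakons. For the integrable Camassa--Holm equation this is a theorem whenever the momentum is a finite positive measure. We show that it is false in the same class for every $b>1$ other than $2$ and $3$. Some solutions decay uniformly without releasing any peakon, in others a peakon of fixed height appears and disappears infinitely often, and the data that do not resolve into peakons are dense.
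\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem for the $b$-family of Camassa--Holm equations,
\begin{equation}\label{bfam}
\left\{\begin{array}{l}
u_t+uu_x+\partial_x(1-\partial_x^2)^{-1}\left(\frac b2u^2+\frac{3-b}{2}u_x^2\right)=0,\\[2pt]
u|_{t=0}=u_0,
\end{array}\right.
\end{equation}
on the real line, with $b>1$. Let $\varphi(x)=e^{-|x|}$. We take $u_0$ in the cone $Y_+$ of functions $u=\varphi*\mu$, where $\mu$ is a finite nonnegative measure, so that the momentum is $u-u_{xx}=2\mu$. The mass and the energy of $u\in Y_+$ are
\begin{equation}\label{ME}
M(u)=\mu(\R)=\tfrac12\|u\|_{L^1},\qquad
E(u)=\tfrac12\|u\|_{H^1}^2=\int u\,d\mu\le M(u)\|u\|_{L^\infty}.
\end{equation}
For every $b$, the peakons $c\varphi(x-ct)$ solve the equation. It is invariant under the scaling $u\mapsto\lambda u(\lambda t,x)$ and the reflection $u\mapsto u(-t,-x)$. The integrable members of the family are the Camassa--Holm equation, $b=2$ \cite{CH}, and the Degasperis--Procesi equation, $b=3$ \cite{DHH}.

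Well-posedness in $Y_+$ is proved in \cite[Proposition 2.2]{Mol2}. Every $u_0\in Y_+$ generates a global solution $u\in C(\R;W^{1,1}\cap H^1)$ with values in $Y_+$ and constant mass. It is unique among solutions which are continuous in $H^1$ and have nonnegative momentum of bounded mass. If data in $Y_+$ converge in $W^{1,1}$, then the solutions converge in $C([-T,T];W^{1,1}\cap H^1)$ for every $T$.

Holm and Staley \cite{HS} found numerically that for $b>1$ solutions separate into peakons as $t\to\infty$. This behaviour was confirmed in \cite{CPKL}, where it is presented as a case of the soliton resolution conjecture. We use the following formulation, which puts no condition on the phases.

\begin{definition}\label{def-res}
A solution with $u_0\in Y_+$ \emph{resolves into peakons} if there are at most countably many numbers $c_j>0$ with $\sum c_j<\infty$, possibly none, and functions $x_j(t)$ with $|x_i(t)-x_j(t)|\to\infty$ for $i\ne j$, such that
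$$
\Big\|u(t)-\sum_j c_j\varphi(\cdot-x_j(t))\Big\|_{L^\infty}\to0\quad\text{as }t\to\infty .
$$
\end{definition}

The difference $w$ in this definition satisfies $\|w\|_{H^1}^2=\int w\,d(w-w_{xx})\le C\|w\|_{L^\infty}$. Hence resolution implies that $E(u(t))$ converges to $\sum c_j^2$.

For $b=2$, resolution was conjectured by McKean \cite{McK} and proved for finite momentum by Eckhardt and Teschl \cite{ET} with inverse spectral methods. Finite sums of peakons are known explicitly for $b=2$ and $b=3$ \cite{BSS,LS}. In these two cases peakons are orbitally stable \cite{CS,LL} and asymptotically stable in $Y_+$ \cite{Mol1,Mol2}.

Much less is known for other values of $b$. Molinet \cite{Mol2} showed that a solution in $Y_+$ which moves to the right and stays exponentially localized for all times is a peakon, a rigidity property that supports the conjecture. Peakons are linearly unstable for every $b$ \cite{LP}, but this holds also for $b=2$ \cite{NP} and so does not contradict it. We know of no published proof or disproof of resolution for a non-integrable $b$.

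Our main result disproves it for all of them.

\begin{theorem}\label{main}
Let $b>1$ and $b\notin\{2,3\}$.
\begin{enumerate}
\item \emph{\bf Extinction:} There is a nonzero $u_0\in Y_+$ such that $\|u(t)\|_{H^1}\to0$ as $t\to\infty$. No peakon emerges from this solution, although its mass is constant.
\item \emph{\bf Recurrence:} There are $u_0\in Y_+$, $h>0$, times $t_k,s_k\to\infty$ and points $x_k$ such that
$$
\|u(t_k)\|_{H^1}\to0,\qquad \|u(s_k)-h\varphi(\cdot-x_k)\|_{H^1}\to0 .
$$
\item \emph{\bf Density:} The data for which $E(u(t))$ has no limit as $t\to\infty$ are dense in $Y_+$ in the norm of $W^{1,1}\cap H^1$. None of these solutions resolves into peakons.
\end{enumerate}
\end{theorem}

Parts (1) and (2) are false for $b=2$ and $b=3$, where a norm equivalent to the $H^1$ norm or the $L^2$ norm, respectively, is conserved. The two exceptions in Theorem \ref{main} are therefore necessary.

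The first part of the proof resembles the method used by Geyer and Pelinovsky \cite{GP} for the peaked wave of the reduced Ostrovsky equation. They remove the nonlocal term, integrate the remaining problem along characteristics, which converge or diverge exponentially at the peak, and then show that the outcome survives the nonlocal term for concentrated data. We take two similar steps for three peakons which almost coincide. The truncated problem turns out to be the same as theirs, see Remark \ref{rem-GP}. It shows that a fast peakon exchanges mass with a colliding pair of slow ones unless $b\in\{2,3\}$.

This exchange alone is not enough, because the mass spent in changing a peakon is comparable to the change, and the total mass must stay finite. The main new step, Lemma \ref{cycle}, is an amplifier. A cloud of slow peakons with arbitrarily small total mass is arranged to collide in pairs each time a faster peakon passes through it. It then absorbs almost all the mass of a long train. The same mass can thus be recycled infinitely often at a summable cost.

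Several ingredients have precedents. Chains of near-collisions are used in celestial mechanics to transfer energy \cite{MM} and to build orbits with a prescribed itinerary \cite{BM}. Martel and Merle placed infinitely many small solitons ahead of a KdV soliton to alter its asymptotic position \cite{MaMe1}, and proved that collisions are inelastic for the quartic KdV equation \cite{MaMe2}. By contrast with Theorem \ref{main}, soliton resolution does hold for the Benjamin--Ono equation \cite{GGM} and for some non-integrable wave equations \cite{DKM}.

Section \ref{sec2} treats finite sums of peakons. Section \ref{sec3} computes the triple collision, and Section \ref{sec4} contains the construction. Throughout, $\kappa=b-1$, so that $\kappa>0$ and $\kappa\notin\{1,2\}$.

\section{Multipeakons}\label{sec2}

A \emph{multipeakon} is a solution $u=\sum_{i=1}^Np_i(t)\varphi(x-q_i(t))$ with $p_i>0$ and $q_1<\dots<q_N$. Such a sum solves \eqref{bfam} when \cite{DHH2,HS}
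\begin{equation}\label{ode}
\dot q_i=p_i+\ell_i+r_i,\qquad \dot p_i=\kappa p_i(\ell_i-r_i),
\end{equation}
where
$$
\ell_i=\sum_{j<i}p_je^{-|q_i-q_j|},\qquad r_i=\sum_{j>i}p_je^{-|q_i-q_j|}.
$$
Put $d_i=q_{i+1}-q_i$, $y_i=1-e^{-d_i}$ and $F_i=\sum_{j>i}p_j$. Then \eqref{ode} gives
\begin{equation}\label{Fy}
\dot F_i=\kappa\sum_{j\le i<k}p_jp_ke^{-(q_k-q_j)},\qquad \dot y_i=(r_i-\ell_{i+1})y_i .
\end{equation}
Since $\ell_1=r_N=0$, the quantities
\begin{equation}\label{MP}
M=\sum_{i=1}^Np_i,\qquad P=\prod_{i=1}^Np_i\prod_{i=1}^{N-1}y_i^\kappa
\end{equation}
are conserved (compare \cite{DHH2}). In particular, amplitudes and gaps stay positive and the solution is global. The next lemma is the analogue of Moser's result for the Toda lattice \cite{Mos}.

\begin{lemma}\label{scat}
\begin{enumerate}
\item[(a)] For every multipeakon there are $0<c_1<\dots<c_N$, $\beta_i\in\R$ and $\omega>0$ such that $p_i=c_i+O(e^{-\omega t})$ and $q_i=c_it+\beta_i+O(e^{-\omega t})$ as $t\to\infty$.
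\item[(b)] Suppose that $p_{i+1}-p_i\ge3\omega>0$ and $d_i\ge L$ for all $i$ at time $t_0$. If $L$ is large in terms of $\omega,N,M,\kappa$, then $d_i(t)\ge L+\omega(t-t_0)$ and $|p_i(t)-p_i(t_0)|\le Ce^{-L}$ for $t\ge t_0$. The numbers $c_i$ depend continuously on the initial data.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $F_i$ is nondecreasing, so $p_i$ has a limit $c_i$. By \eqref{MP}, $p_i\ge P/M^{N-1}>0$. We have
$$
\kappa p_ip_{i+1}e^{-d_i}\le\dot F_i\le\kappa M^2e^{-d_i},
$$
so $g=\sum_ie^{-d_i}$ is integrable on $(0,\infty)$. As $d_i$ is Lipschitz in time, $d_i\to\infty$. Moreover,
\begin{equation}\label{free}
\dot q_i=p_i+O(g),\qquad\dot p_i=O(g),
\end{equation}
whence $c_i\le c_{i+1}$.

Suppose that $c_k=\dots=c_l$ is a maximal block with $k<l$. The gaps adjacent to the block grow linearly, so $F_{k-1}$ and $F_l$ converge exponentially fast. Since $F_k$ and $F_{l-1}$ are nondecreasing, $p_k=F_{k-1}-F_k\ge c_k-Ce^{-\omega t}$ and $p_l=F_{l-1}-F_l\le c_k+Ce^{-\omega t}$. Then $q_l-q_k$ is bounded above by \eqref{free}, a contradiction. Hence all gaps grow linearly, and \eqref{free} gives (a).

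In (b), as long as $d_i\ge L+\omega(t-t_0)$ for all $i$, \eqref{free} gives $|p_i(t)-p_i(t_0)|\le Ce^{-L}$ and $\dot d_i\ge2\omega$. So these inequalities persist. By (a), they apply at a large $t_0$ to any given multipeakon and to all nearby ones, which gives the continuity.
\end{proof}

We call the $c_i$ the \emph{outgoing speeds}. By reflection there are also distinct \emph{incoming speeds} as $t\to-\infty$. Both sets have sum $M$ and product $P$.

For $N=2$ the two sets therefore coincide. Any two distinct positive speeds occur in this way: start from $p_1=p_2=M/2$ and $y_1^\kappa=4P/M^2<1$.

\begin{lemma}\label{far}
Let $V$ be a multipeakon, $t_0>0$ and $\eps\in(0,1)$. There is $R$ with the following property. If $U$ is a multipeakon and $U(0)-V(0)$ is a sum of peakons located in $|x|\ge R$, of total mass at most $\eps$, then $\|U(t)-V(t)\|_{H^1}\le2\eps$ on $[0,t_0]$.
\end{lemma}

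\begin{proof}
All speeds are at most $M(V)+1$. Hence on $[0,t_0]$ the original peakons solve their own system \eqref{ode} with a forcing $O(e^{-R})$, uniformly in the added ones. By Gronwall's inequality their sum tends to $V$ in $H^1$ as $R\to\infty$. By conservation of mass the added peakons have mass at most $\eps+o(1)$, and $\|\varphi\|_{H^1}=\sqrt2$.
\end{proof}

\section{Inelastic collision of three peakons}\label{sec3}

Let $N=3$ and $M=1$. Given $I_1,I_2>0$, $\varrho\in(0,1)$ and a small $\eps>0$, put $p=\sqrt\varrho/(1+\sqrt\varrho)$ and take the initial data
\begin{equation}\label{data}
p_1=p_3=p,\qquad p_2=1-2p,\qquad y_i^\kappa=\frac{\eps I_i}{p(1-p)}\quad(i=1,2).
\end{equation}
Then $P=\eps^2(1-\varrho)I_1I_2$. Let $c_-$ and $c_+$ be the largest incoming and outgoing speeds. We compute them by means of the quantity
$$
\Psi=p_1y_{13}^\kappa+p_2y_2^\kappa,\qquad y_{13}=1-e^{-d_1-d_2}=y_1+y_2-y_1y_2,
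$$
which tends to $1-c_+$ as $t\to\infty$ by Lemma \ref{scat}.

\subsection{Truncated evolution}

Put $Y_i=y_i^\kappa/\eps$. In the equations \eqref{Fy} for $F_i$ and $Y_i$, the kernel enters only through $e^{-d_i}=1-(\eps Y_i)^{1/\kappa}$. Replacing these factors by $1$ gives the truncated problem
\begin{equation}\label{trunc}
\dot F_i=\kappa F_i(1-F_i),\qquad\dot Y_i=\kappa(2F_i-1)Y_i,\qquad i=1,2,
\end{equation}
and turns $\Psi/\eps$ into $\psi=p_1(Y_1^{1/\kappa}+Y_2^{1/\kappa})^\kappa+p_2Y_2$.

\begin{lemma}\label{lem-trunc}
For the solution of \eqref{trunc} with the data \eqref{data}, as $t\to\infty$ we have $F_i\to1$ and
\begin{equation}\label{Gamma}
\psi\to\Gamma(I_1,I_2,\varrho):=\big(I_1^{1/\kappa}+(\varrho I_2)^{1/\kappa}\big)^\kappa+(1-\varrho)I_2 ,
\end{equation}
locally uniformly in $(I_1,I_2,\varrho)$.
\end{lemma}

\begin{proof}
Let $G_i=1-F_i$, so that $p_1=G_1$ and $p_2=G_2-G_1$. By \eqref{trunc}, $F_i/G_i$ grows like $e^{\kappa t}$ and $F_iG_iY_i$ is constant. The data give $F_iG_iY_i=I_i$ and $G_1F_2/(F_1G_2)=\varrho$. Hence $G_1/G_2\to\varrho$, and we can pass to the limit in
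$$
\psi=\left[\Big(\frac{I_1}{F_1}\Big)^{1/\kappa}+\Big(\frac{G_1I_2}{G_2F_2}\Big)^{1/\kappa}\right]^\kappa+\Big(1-\frac{G_1}{G_2}\Big)\frac{I_2}{F_2}.\qedhere
$$
\end{proof}

\begin{remark}\label{rem-GP}
With $Z=\pi(1-2F_i)$ and the time $3\kappa t/\pi$, system \eqref{trunc} becomes $\dot Z=(Z^2-\pi^2)/6$, $\dot Y=-ZY/3$. This is exactly the characteristic system of \cite[Section 3.1]{GP}.
\end{remark}

\subsection{Full evolution}

The truncation is accurate only while the gaps are small. We now show that the rest of the evolution has a negligible effect on $\Psi$.

\begin{lemma}\label{lem-full}
As $\eps\to0$, locally uniformly in $(I_1,I_2,\varrho)$,
$$
\frac{1-c_+}{\eps}\to\Gamma(I_1,I_2,\varrho),\qquad\frac{1-c_-}{\eps}\to\Gamma(I_2,I_1,\varrho).
$$
\end{lemma}

\begin{proof}
Write $e_i=e^{-d_i}$. From \eqref{ode},
\begin{align*}
\frac{d}{dt}\log(p_2y_2^\kappa)&=\kappa\,(p_1e_1y_2-p_2e_2),\\
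\frac{d}{dt}\log(p_1y_{13}^\kappa)&=\kappa\Big(-p_2e_1-p_1e_1e_2+p_2e_1e_2\frac{e_2-e_1}{y_{13}}\Big).
\end{align*}
Therefore
$$
\frac{\dot\Psi}{\kappa}=p_1p_2e_1(y_2^{\kappa+1}-y_{13}^\kappa)-p_2^2e_2y_2^\kappa-p_1^2e_1e_2y_{13}^\kappa+p_1p_2e_1e_2(e_2-e_1)y_{13}^{\kappa-1}.
$$
We have $|e_2-e_1|\le1-e_1e_2=y_{13}$. Also $|y_2^{\kappa+1}-y_{13}^\kappa|\le Ce_2y_{13}^\kappa$ with $C=C(\kappa)$. For $e_2\ge\frac12$ this follows from $y_2\le y_{13}$. For $e_2\le\frac12$ both terms are $1+O(e_2)$, and $y_{13}\ge\frac12$. Hence
$$
|\dot\Psi|\le C(p_2e_2+p_1e_1e_2)\Psi=\frac C\kappa\,\frac{\dot p_3}{p_3}\,\Psi .
$$
Integrating over $(t,\infty)$ and using $p_3\le1$, we obtain
$$
\Big|\log\frac{1-c_+}{\Psi(t)}\Big|\le\frac C\kappa\,|\log p_3(t)| .
$$
For fixed $t$ and $\eps\to0$, the solution $(F_i,Y_i)$ converges to that of \eqref{trunc}. Thus $\Psi(t)/\eps\to\psi(t)$, and $p_3(t)$ tends to the truncated $F_2(t)$. Now let $t\to\infty$ and use Lemma \ref{lem-trunc}. The second limit follows by reflection, which exchanges $I_1$ and $I_2$ in \eqref{data}.
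\end{proof}

\subsection{Collisions with prescribed speeds}

The function $\Gamma$ is symmetric in $I_1,I_2$ for $\kappa=1$ and $\kappa=2$. Its asymmetry in all other cases gives the following lemma, where $S(a)=a+1/a$.

\begin{lemma}\label{vertex}
There is $a_0>1$, and for every $A>a_0$ there is $\gamma(A)\in(0,1]$, with the following property. For every $\gamma'\in(0,\gamma(A)]$ there is $\delta_0>0$ such that, whenever
$$
0<\delta<\delta_0c,\qquad a_0\le a\le A,\qquad\gamma'\le|\Delta|\le\gamma(A),
$$
some three-peakon solution has incoming speeds $c,\ \delta a,\ \delta/a$ and outgoing speeds $c-\delta\Delta>e>e'$, where
\begin{equation}\label{out}
e+e'=\delta\,(S(a)+\Delta),\qquad ee'=\frac{\delta^2c}{c-\delta\Delta}.
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{data} take $I_1=I\ge2$, $I_2=1/((1-\varrho)I)$ and $\varrho\le\frac12$, so that $P=\eps^2$. Put $\Gamma_+=\Gamma(I_1,I_2,\varrho)$ and $\Gamma_-=\Gamma(I_2,I_1,\varrho)$. By \eqref{Gamma}, $I\le\Gamma_-\le C_1I$ with $C_1=C_1(\kappa)$. Also $\Gamma_+-\Gamma_-\to0$ as $\varrho\to0$, locally uniformly in $I$.

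For $\varrho=\frac12$, let $s=2^{-1/\kappa}$ and $z=(I_2/I)^{1/\kappa}$, which tends to $0$ as $I\to\infty$. Then
\begin{align*}
\frac{\Gamma_+-\Gamma_-}{I}&=(1+sz)^\kappa-1-(s+z)^\kappa+s^\kappa+\tfrac12z^\kappa\\
&=\kappa(s-s^{\kappa-1})z+\tfrac12z^\kappa+O(z^2).
\end{align*}
If $\kappa<1$, the second term dominates. If $\kappa>1$, the first term dominates, and its coefficient is nonzero because $\kappa\ne2$. So there are $I_0\ge2$ and a sign $\sigma$ such that $\sigma(\Gamma_+-\Gamma_-)>0$ for $\varrho=\frac12$ and $I\ge I_0$.

Define $a_0>1$ by $S(a_0)=2C_1I_0+3$. Let $\gamma_1>0$ be the minimum of $|\Gamma_+-\Gamma_-|$ for $\varrho=\frac12$ and $I\in\mathcal I:=[I_0,2S(A)+4]$, and put $\gamma(A)=\min\{1,\gamma_1/4\}$. Choose $\varrho_1\in(0,\frac12)$ so that $|\Gamma_+-\Gamma_-|\le\gamma'/2$ for $\varrho=\varrho_1$ and $I\in\mathcal I$.

The required solution has mass $m=c+\delta S(a)$ and $P=c\delta^2$. After scaling to unit mass, we need $P=\eps^2$ and $1-c_\pm=\eps S_\pm$, where
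$$
\eps=\frac{\delta c^{1/2}}{m^{3/2}},\qquad S_-=\Big(\frac mc\Big)^{1/2}S(a),\qquad S_+=\Big(\frac mc\Big)^{1/2}(S(a)+\Delta).
$$
The remaining speeds are then fixed by $M$ and $P$, which gives \eqref{out}. For small $\delta/c$ we have $S_\pm\in[2C_1I_0,S(A)+2]$ and $\gamma'\le|S_+-S_-|\le\gamma_1/2$. By reflection we may assume that $\sigma(S_+-S_-)>0$.

On the rectangle $\mathcal I\times[\varrho_1,\frac12]$ consider
$$
f_1=\frac{1-c_-}{\eps}-S_-,\qquad f_2=\sigma\Big(\frac{c_--c_+}{\eps}-(S_+-S_-)\Big).
$$
These functions are continuous by Lemma \ref{scat}(b). By Lemma \ref{lem-full}, for small $\eps$, $f_1$ is negative on the side $I=I_0$ and positive on the opposite side. Likewise $f_2$ is negative on the side $\varrho=\varrho_1$ and positive on the opposite side. Under these sign conditions, the Poincar\'e--Miranda theorem gives a common zero of $f_1$ and $f_2$.
\end{proof}

\begin{remark}\label{steer}
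Put $\gamma_0=\gamma(a_0+1)$ and $C_*=S(a_0+1)/\gamma_0$. Let $c'\ne c$ with $|c'/c-1|$ small enough, and apply Lemma \ref{vertex} with $\Delta=\pm\gamma_0$, $\delta=|c-c'|/\gamma_0$ and $a\in[a_0,a_0+1]$. We obtain collisions which change the speed $c$ exactly to $c'$, using two slow peakons of total mass at most $C_*|c-c'|$. By \eqref{out}, each of the four slow speeds is strictly monotone in $a$. We call these \emph{steering collisions}.
\end{remark}

\section{Solutions that do not resolve}\label{sec4}

\subsection{From diagrams to solutions}

On a large scale, a multipeakon looks like a family of straight lines whose slopes are the amplitudes. We first design such pictures and then realize them.

\begin{definition}\label{def-plan}
Let $V$ be a multipeakon or zero. A \emph{plan} over $V$ is a finite family of continuous functions $X_\alpha:[0,\infty)\to\R$, called curves, which are piecewise linear with finitely many pieces and positive slopes, together with a finite set of points with $t>0$, called collisions, such that:
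\begin{itemize}
\item for each outgoing speed of $V$, one curve starts at the origin with this slope; the remaining curves, called \emph{new}, have $X_\alpha(0)\ne0$;
\item at each collision three specified curves meet, and their slopes before and after it are the incoming and outgoing speeds of a three-peakon solution.
\end{itemize}
Every other corner of a curve is a \emph{kink}. The \emph{cost} of the plan is
$$
K=\sum_{\text{new curves}}X_\alpha'(0)+C_*\sum_{\text{kinks}}|\text{jump of the slope}| .
$$
\end{definition}

We say that a list of positive numbers \emph{$\eps$-matches} the list $(v_\alpha)$ if it consists of numbers $v'_\alpha$ with $\sum|v_\alpha'-v_\alpha|\le\eps$ and of further numbers, each at most $\eps$.

\begin{lemma}\label{real}
Consider a plan over $V$ with cost $K$ and largest slope $v_{\max}$. Let $\bar t>0$ be a time at which no curve has a corner. For all $\eps,R>0$ there is a multipeakon $U$ such that:
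\begin{enumerate}
\item[(a)] $U(0)-V(0)$ is a sum of peakons located in $|x|\ge R$, of total mass at most $K+\eps$;
\item[(b)] the outgoing speeds of $U$ $\eps$-match the final slopes of the curves;
\item[(c)] at some time $s\ge R$, the amplitudes of $U$ $\eps$-match the slopes $X_\alpha'(\bar t)$, and $\sum_{i\ne j}e^{-|q_i-q_j|}\le\eps$;
\item[(d)] $\|U(t)\|_{L^\infty}\le\max\{\|V(t)\|_{L^\infty},3v_{\max}\}+\eps$ for all $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: general position.} Round off each kink by a short polygonal arc with monotone slopes. This splits it into arbitrarily small kinks with the same total jump. Freeze very short pieces of the curves that start at the origin, and of the three specified curves on both sides of each collision. Subdivide the remaining pieces. Then move the free vertices, the initial points of the new curves and the final slopes by small generic amounts.

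The cost, the largest slope, the final slopes and the slopes near $\bar t$ change as little as we wish. The frozen pieces meet only at their own collision or at the origin. Any other degeneracy is a nontrivial algebraic condition on the free data. So we can assume the following.
\begin{enumerate}
\item[(G1)] No straight piece joins two collisions, or the origin and a collision.
\item[(G2)] Apart from the specified meetings at the collisions and at the origin, curves meet only in pairs, transversally, at positive times and away from corners. The final slopes are distinct.
\end{enumerate}
The pairwise meetings in (G2) are called \emph{crossings}. There are finitely many.

\emph{Step 2: removal of the kinks.} Replace the kinks one at a time by the steering collisions of Remark \ref{steer}. Each adds two new curves, which are straight from $t=0$ to the kink and straight after it. Their four slopes are strictly monotone in $a$. Hence, for all but finitely many $a$, these slopes differ from all existing ones, and the new pieces avoid all other corners, crossings and initial points. Thus (G2) persists.

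In the end there are no kinks. The initial slopes of all new curves sum to at most $K+\eps$, and the added curves have arbitrarily small slopes. Moving $\bar t$ slightly, we may assume that no collision or crossing occurs at time $\bar t$.

\emph{Step 3: phases.} Call the collisions and crossings \emph{events}. To an event $v=(t_v,x_v)$ attach a three-peakon or two-peakon solution $U_v$ with the corresponding speeds. For large $T$, translate $U_v$ by $(Tt_v+\tau_v,Tx_v+\xi_v)$. The origin carries $V$, without translation.

An edge of the diagram is a straight piece between successive events, or an initial or final piece. If it lies on the line $x=\sigma t+x_0$, we assign to it the line $x=\sigma t+Tx_0+\beta$ with some phase $\beta$. We want this to be an asymptote of the solution placed at each end of the edge. At an end $v$ this condition reads
\begin{equation}\label{phase}
\beta=\beta_{v,\sigma}^\pm+\xi_v-\sigma\tau_v,
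\end{equation}
where $\beta_{v,\sigma}^\pm$ is the intercept of the outgoing or incoming asymptote of $U_v$ with slope $\sigma$. These conditions do not involve $T$, and they can be solved as follows.

At a crossing, the two incoming phases determine $(\tau_v,\xi_v)$, and \eqref{phase} says that the phase of each curve jumps by a fixed constant. So along a straight piece between two corners, one phase determines all the others. Put $\tau_v=\xi_v=0$ at the collisions of the original plan. By (G1), this and the condition at the origin prescribe at most one phase on each straight piece of an original curve. We choose the phase freely on the remaining pieces. At a steering collision, the two slopes of the steered curve differ, so its two phases determine $(\tau_v,\xi_v)$. This fixes the phases of the two auxiliary curves, which have no other corner.

\emph{Step 4: the exact solution.} Let $0=t_0<t_1<\dots<t_L$ be the origin time and the event times. Split $[0,t_*]$, for some $t_*>\max\{t_L,\bar t\}$, at the midpoints of consecutive $t_k$. Let $J_k$ be the piece containing $t_k$, dilated by $T$.

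On $J_k$, define $\bar z=(\bar q,\bar p)$ as the ordered union of the solutions attached to the events at time $t_k$ and of free peakons on the remaining lines. For $k=0$ we use $V$. By (G2), different members of this union stay at distance at least $\omega T$, for some $\omega>0$. By Lemma \ref{scat}(a), after decreasing $\omega$:
\begin{itemize}
\item $\bar z$ solves \eqref{ode} on $J_k$ with an error $O(e^{-\omega T})$;
\item $\bar z$ jumps by $O(e^{-\omega T})$ between successive intervals;
\item all gaps of $\bar z$ on $J_k$ are at least $\omega|t'|-C$, where $t'=t-Tt_k$.
\end{itemize}

Let $U$ be the multipeakon with data $\bar z(0)$, and let $\zeta=(\zeta_q,\zeta_p)$ be the difference between its coordinates and $\bar z$. As long as $|\zeta|\le1$,
$$
|\dot\zeta_q-\zeta_p|+|\dot\zeta_p|\le Ce^{-\omega|t'|}|\zeta|+Ce^{-\omega T}\quad\text{on }J_k .
$$
Hence $W=|\zeta_q-t'\zeta_p|+|\zeta_p|$ satisfies
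$$
\dot W\le C(1+|t'|)^2e^{-\omega|t'|}W+CTe^{-\omega T}.
$$
The coefficient of $W$ is integrable in $t'$, and $W$ and $|\zeta|$ differ by a factor at most $CT$. So $\sup_{J_k}|\zeta|\le CT^2(|\zeta|_{\rm start}+Te^{-\omega T})$. The number of intervals does not depend on $T$. Therefore $\zeta\to0$ uniformly on $[0,Tt_*]$ as $T\to\infty$.

At time $Tt_*$ the peakons are ordered by their distinct speeds, and their gaps are at least $\omega T$. Lemma \ref{scat}(b) controls all later times. For large $T$ this proves (a), (b), and (c) with $s=T\bar t$. Finally, at any time the solution consists of widely separated groups, each of which is close to $V$ or has at most three peakons. The mass of a group of the latter kind is a sum of at most three slopes, up to $o(1)$. This gives (d).
\end{proof}

\subsection{Amplification}

The next lemma transfers the mass of a long train to much smaller peakons, at a small cost. On the way, it can use these to raise a peakon of fixed height and to remove it again.

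\begin{lemma}\label{cycle}
Let $h=\gamma_0/(12a_0)$. For every $\eps\in(0,1)$ there is $\eta=\eta(\eps)\in(0,\eps)$ with the following property. Let the outgoing speeds of a multipeakon $V$ be divided into \emph{passive} speeds, which are arbitrary, and \emph{active} speeds $v_1>\dots>v_N$ with
$$
v_1\le\eta,\qquad 1\le m:=\sum_jv_j\le3 .
$$
For every $\eta'\in(0,\eta)$ there is a plan over $V$ of cost at most $\eps$ such that:
\begin{enumerate}
\item[(a)] the passive curves are straight, and all other curves have final slopes at most $\eta'$;
\item[(b)] all slopes of the other curves are at most $\eta$, except for one new curve, the \emph{seed};
\item[(c)] at some time $\bar t$ when no curve has a corner, the slope of the seed is within $\eps$ of $h$.
\end{enumerate}
There is also a plan with properties (a) and (b) and no seed.
\end{lemma}

\begin{proof}
\emph{Constants.} Choose $A>a_0$ so that $D=S(A)-S(a_0)$ satisfies $3S(a_0)/D\le\eps/2$, and put $\eta=\min\{\eps/2,\gamma(A)/S(A)\}$. Define $a_0<a_1<\dots<a_N=A$ by
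$$
S(a_j)=S(a_{j-1})+\Delta_j,\qquad\Delta_j=Dv_j/m\le\gamma(A).
$$
Put $T_0=0$, $T_j=1/v_j$ for $1\le j\le N$, and $T_{N+1}=T_N+1$. Fix $\lambda\in(0,\frac12)$ and $\theta>0$ with $\lambda\eta\le\eta'/2$, $\theta\le\min\{\eta',\eps/4\}$ and $\theta T_{N+1}<1$.

Two parameters remain, a small width $w$ and then a large integer $n$. The constants in $O(\cdot)$ depend on neither of them, and those in $O_w(\cdot)$ may depend on $w$. Let
\begin{equation}\label{delta}
\delta=\frac{(1-\lambda)m}{n(1+a_0^{-2})D}.
\end{equation}

\emph{Sites.} We use four families of $n$ new curves, called combs and numbered $\nu=1,\dots,4$. Their nominal slopes on $[T_j,T_{j+1}]$, $0\le j\le N$, are
$$
\sigma_j^1=\delta a_j,\qquad\sigma_j^2=\delta/a_j,\qquad\sigma_j^3=a_0^{-2}\sigma_j^1,\qquad\sigma_j^4=a_0^{-2}\sigma_j^2 .
$$
Put $g_0^\nu=1$. For $1\le j\le N$, and also for $j=N+1$ if $\nu\in\{1,3\}$, choose $g_j^\nu$ with
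$$
\Big|g_j^\nu-1-\sum_{k<j}\sigma_k^\nu(T_{k+1}-T_k)\Big|\le\frac wn .
$$
We take $g_j^\nu\in\frac wn(\Z+\frac12)$ if $\nu\in\{3,4\}$ and $j\le N$, and $g_j^\nu\in\frac wn\Z$ otherwise. The \emph{sites} of comb $\nu$ in round $j$ are
$$
x_{ij}^\nu=g_j^\nu+iw/n,\qquad 1\le i\le n .
$$
For large $n$ they all lie in $[1,1+2w]$.

Since $g_j^\nu=1+O(1/n)$, in each round $1\le j\le N$ combs $1$ and $2$ have $n-O_w(1)$ common sites. So do combs $3$ and $4$, and their sites differ from those of combs $1$ and $2$. In round $N+1$, combs $1$ and $3$ have $n-O_w(1)$ common sites.

\emph{The fast curves.} For $1\le j\le N$, the active curve $H_j$ starts at the origin with slope $v_j$. Its slope drops by $\delta\Delta_j$ at each common site of combs $1,2$ in round $j$, and by $a_0^{-2}\delta\Delta_j$ at each common site of combs $3,4$. By \eqref{delta}, the slope stays in $[\lambda v_j,v_j]$ and ends at $\lambda v_j+O_w(1/n)$.

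The seed $H_{N+1}$ starts along the line $x=1+\theta(t-T_{N+1})$. Put $\tilde\delta=\delta A/a_0$, so that $\sigma_N^1=\tilde\delta a_0$ and $\sigma_N^3=\tilde\delta/a_0$. Since $D\le A$, \eqref{delta} gives $n\tilde\delta\ge1/(4a_0)$. Hence $l=\lfloor h/(\gamma_0\tilde\delta)\rfloor\le n/3$. The slope of the seed rises by $\gamma_0\tilde\delta$ at each of the first $l$ common sites of round $N+1$, and drops by the same amount at each of the next $l$. It thus goes from $\theta$ up to $h+\theta+O(1/n)$ and back to $\theta$.

The slopes of all these curves are bounded below independently of $w$ and $n$. Therefore $H_j$ passes through $[1,1+2w]$ at times $T_j+O(w)$, for $1\le j\le N+1$. For small $w$ these time windows are disjoint.

\emph{The combs.} The $i$th curve of comb $\nu$ is the polygon which starts at $(0,x_{i0}^\nu)$ and passes through the points where $H_j$ reaches $x_{ij}^\nu$, for $j=1,2,\dots$ Between rounds $j$ and $j+1$ its slope is
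\begin{equation}\label{slope}
\frac{g_{j+1}^\nu-g_j^\nu}{T_{j+1}-T_j+O(w)}=\sigma_j^\nu+O(w/n),
\end{equation}
which is positive for small $w$. After its last site it continues with slope $\sigma_N^\nu$. If that site is a corner of the seed, we use instead the outgoing speed given below.

\emph{The collisions.} These are the corners of the curves $H_j$. Two comb curves pass through each of them. For $j\le N$, apply Lemma \ref{vertex} with $a=a_{j-1}$, $\Delta=\Delta_j$, and the scale $\delta$ or $a_0^{-2}\delta$. This is allowed for large $n$, because the slope of $H_j$ is at least $\lambda v_j$. The slow incoming speeds are the nominal slopes $\sigma_{j-1}^\nu$. By \eqref{out}, the slow outgoing speeds are $\sigma_j^\nu+O(n^{-2})$. For the seed, apply the lemma with $a=a_0$, $\Delta=\mp\gamma_0$ and the scale $\tilde\delta$.

By \eqref{slope}, the slopes of the comb curves at each collision differ from the required speeds by $O(w/n+n^{-2})$. We correct them on very short intervals next to the collision, by inserting kinks whose jumps are of the same order. This completes the plan.

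\emph{The cost.} The initial slopes of the combs sum to
$$
n\delta(1+a_0^{-2})S(a_0)+O(w)\le3S(a_0)/D+O(w)\le\eps/2+O(w),
$$
and the seed costs $\theta\le\eps/4$. There are $O(n)$ collisions, so the inserted kinks cost $O(w+1/n)$. In the rounds $j\le N$ there are $O_w(1)$ sites without a collision, each with a kink $O(1/n)$. In round $N+1$ each site without a collision has a kink $O(w/n)$. The total cost is at most $3\eps/4+O(w)+O_w(1/n)$.

Choose $w$ small and then $n$ large. The cost is at most $\eps$. All comb slopes are $O(1/n)$, so (a) and (b) hold. Property (c) holds at a suitable time between the $l$th and $(l+1)$th collisions of the seed. For the last assertion, omit the seed and round $N+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $V$ be a multipeakon or zero. Put $\eps_k=2^{-k-3}$ and $\eta_k=\eta(\eps_k)$. We construct multipeakons $V_k$, $k\ge1$, whose active speeds are at most $\eta_k$ and have sum in $[1,3]$.

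Take the plan over $V$ which consists of straight lines from the origin and of straight new curves with slopes at most $\eta_1/2$ and total slope $2$. Lemma \ref{real} with $\eps=\eta_1/2$ gives $V_1$. The speeds matched to those of $V$ are passive, and all others are active. The sum of the latter differs from $2$ by at most $\eta_1$.

Given $V_k$, let $\Sigma_k$ be the sum of the squares of its passive speeds. By Lemma \ref{scat}, there is $t_k\ge k$, larger than all times chosen before, such that
\begin{equation}\label{quiet}
|E(V_k(t))-\Sigma_k|\le4\eps_k\quad\text{for }t\ge t_k .
\end{equation}
If $V=0$, we also arrange that $\|V_k(t)\|_{L^\infty}\le2\eps_k$ for $t\ge t_k$. Choose $R_k\ge t_k$, increasing in $k$, so that Lemma \ref{far} applies to $V_k$ on $[0,t_k]$ with $\eps=4\eps_k$.

Apply Lemma \ref{cycle} with $\eps=\eps_k$ and $\eta'=\frac12\min\{\eta_k,\eta_{k+1}\}$. Then apply Lemma \ref{real} with $\eps=\eta'$ and $R=R_k$. This gives $V_{k+1}$ and a time $s_k\ge R_k$. The added mass is at most $2\eps_k$, and the passive speeds change by at most $\eps_k$ in total. All other outgoing speeds are at most $\eta_{k+1}$ and are declared active. Their sum changes by at most $3\eps_k$, so it stays in $[1,3]$. The induction therefore continues, and $\Sigma_k$ has a limit $\Sigma$.

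The data $V_k(0)$ converge in $W^{1,1}$ to some $u_0\in Y_+$, and $u_0-V(0)$ is an element of $Y_+$ of mass between $1$ and $3$. For $l>k$, the difference $V_l(0)-V_k(0)$ has mass at most $4\eps_k$ and its peakons lie in $|x|\ge R_k$. By Lemma \ref{far} and continuous dependence on the data, the solution $u$ satisfies
\begin{equation}\label{limit}
\|u(t)-V_k(t)\|_{H^1}\le8\eps_k\quad\text{for }0\le t\le t_k .
\end{equation}

$\bullet$ For part (1), take $V=0$ and use the plans without seed. For $t\in[t_k,t_{k+1}]$, Lemma \ref{real}(d) gives $\|V_{k+1}(t)\|_{L^\infty}\le4\eps_k$. By \eqref{limit}, $\|u(t)\|_{L^\infty}\to0$, and \eqref{ME} gives $\|u(t)\|_{H^1}\to0$.

$\bullet$ For part (2), take $V=0$ and use the plans with seed. Then $E(u(t_k))\to0$ by \eqref{quiet} and \eqref{limit}. At time $s_k<t_{k+1}$, Lemma \ref{real}(c) shows that $V_{k+1}$ has one peakon of amplitude $h+O(\eps_k)$, at some point $x_k$. The other peakons have amplitudes at most $2\eps_k$ and bounded total mass, and $\sum_{i\neq j}e^{-|q_i-q_j|}\le\eps_k$. Their sum therefore has energy $O(\eps_k)$. By \eqref{limit}, $u(s_k)-h\varphi(\cdot-x_k)\to0$ in $H^1$.

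$\bullet$ For part (3), take any multipeakon $V$ and use the plans with seed. The same argument gives
$$
E(u(t_k))\to\Sigma,\qquad E(u(s_k))\to\Sigma+h^2 ,
$$
so the energy has no limit. Apply this to $\lambda^{-1}V(t/\lambda,x)$ and scale back. We obtain such a solution whose data differ from $V(0)$ by an element of $Y_+$ of mass at most $3\lambda$, with $\lambda>0$ arbitrary. Finite sums of peakons are dense in $Y_+$ in the norm of $W^{1,1}\cap H^1$, and this completes the proof. \qed

\section{Discussion}

In the class of finite positive momentum, where the Camassa--Holm equation resolves into peakons \cite{ET}, resolution fails for every non-integrable member of the $b$-family with $b>1$. The obstruction is the asymmetry of the function $\Gamma$ in \eqref{Gamma}, which disappears exactly at $b=2$ and $b=3$. Every finite sum of peakons does resolve, by Lemma \ref{scat}, so the failure requires infinitely many of them.

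Our data are Lipschitz functions with purely atomic momentum, and their tails decay very slowly. Theorem \ref{main} does not decide what happens for smooth, rapidly decaying data such as those used in the simulations of \cite{HS,CPKL}. It shows that a proof of resolution on the whole line must use more than the sign and the finiteness of the momentum.

The recurring peakons are short-lived. In the plan of Lemma \ref{cycle}, the seed reaches its maximal height near $x=1$ at a time larger than $1/\eta$, so that $x_k/s_k\to0$ in part (2). The examples therefore do not conflict with convergence to peakons in the regions $x\ge ct$, $c>0$, which is the form of asymptotic stability proved in \cite{Mol1,Mol2} for the integrable cases.

\end{document}
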